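\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmRR}{Theorem RR}
\newtheorem*{thmOS}{Theorem OS}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\mR}{\mathscr{R}}
\newcommand{\mI}{\mathscr{I}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\quo}{\operatorname{quo}}
\newcommand{\core}{\operatorname{core}}
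\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Refinement of partition identities]{Linked partition ideals and the refinement of identities of Rogers--Ramanujan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Chern asked which classical partition identities can be refined, and singled out those of Rogers and Ramanujan. We construct a core--quotient decomposition for every infinite linked partition ideal. It refines the identities of Rogers--Ramanujan, Gordon, G\"ollnitz--Gordon and Kanade--Russell all at once, by recovering on the sum side an entire arithmetic progression of parts of the product side. For the Rogers--Ramanujan identities we also give simple trivariate refinements. In the opposite direction, we prove that these two identities have no nontrivial refinement by a statistic that counts local patterns. The proof rests on the behavior of a $q$-difference equation at roots of unity of large order.
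\end{abstract}

\subjclass[2020]{11P84, 05A17, 39A13}
\maketitle

\section{Introduction}

The model for all partition identities with difference conditions is the pair found by Rogers \cite{Rog}, and later by Ramanujan and by Schur \cite{Sch}. We write
\[
(A;q)_n:=\prod_{k=0}^{n-1}(1-Aq^k),\qquad (A_1,A_2;q)_n:=(A_1;q)_n(A_2;q)_n.
\]
For a partition $\lambda$, let $|\lambda|$ be its size, $\sharp(\lambda)$ its number of parts, and $\sharp_{a,M}(\lambda)$ its number of parts congruent to $a$ modulo $M$. For $\delta\in\{1,2\}$, let $\mR_\delta$ be the set of partitions whose parts are at least $\delta$ and differ by at least $2$.

\begin{thmRR}
For $\delta\in\{1,2\}$,
\begin{equation}\label{eq:RR}
\sum_{\lambda\in\mR_\delta}q^{|\lambda|}=\frac{1}{(q^\delta,q^{5-\delta};q^5)_\infty}.
\end{equation}
\end{thmRR}

Several relatives of \eqref{eq:RR} remain true when free variables are inserted into the product, the variables recording simple statistics on the sum side. Alladi and Gordon \cite{AG} treated Schur's theorem in this way. Andrews and Chern \cite{AC} did the same for $(-xq;q^2)_\infty(-yq^2;q^4)_\infty$, by counting the parts of certain overpartitions according to their residues and overlines. They ended by asking which classical identities can be refined and where the limits lie, and they pointed out that no such refinement of \eqref{eq:RR} was known.

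The closest earlier results are those of O'Hara and Stanton \cite{OS1,OS2}, who marked finitely many parts in the Rogers--Ramanujan, G\"ollnitz--Gordon and Andrews--Gordon products. Here is an instance.

\begin{thmOS}
Let $M\equiv\pm1\pmod 5$ be a positive integer. The multiplicity of $M$, on partitions of $n$ into parts $\equiv\pm1\pmod5$, has the same distribution as the statistic on partitions of $n$ in $\mR_1$ that equals $\lfloor n/M\rfloor$ if there is one part and $\lfloor(\lambda_1-\lambda_2-2)/M\rfloor$ otherwise.
\end{thmOS}

Our first result marks all even parts simultaneously. Let $o_1>\cdots>o_n$ be the odd parts of $\lambda\in\mR_\delta$, put $o_{n+1}=2\delta-3$, and let $k_j$ be the number of even parts between $o_{j+1}$ and $o_j$. Define $D(\lambda)$ to be the set consisting of
\begin{itemize}
\item the number $e+2\cdot\#\{\text{odd parts larger than }e\}$ for each even part $e$;
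\item the number $2j$ for each $1\le j\le n$ with $o_j-o_{j+1}\equiv 2k_j\pmod 4$.
\end{itemize}

\begin{theorem}\label{th:RR}
Let $\delta\in\{1,2\}$. On partitions of a given size in $\mR_\delta$, the set $\{e\in D(\lambda):e\equiv\pm\delta\pmod5\}$ has the same distribution as the set of even parts of odd multiplicity has on partitions of that size into parts $\equiv\pm\delta\pmod 5$. In particular,
\begin{align*}
\sum_{\lambda\in\mR_1}x^{\sharp_{4,10}(D(\lambda))}y^{\sharp_{6,10}(D(\lambda))}q^{|\lambda|}&=\frac{(-xq^4,-yq^6;q^{10})_\infty}{(q,q^9;q^{10})_\infty(q^8,q^{12};q^{20})_\infty},\\
\sum_{\lambda\in\mR_2}x^{\sharp_{2,10}(D(\lambda))}y^{\sharp_{8,10}(D(\lambda))}q^{|\lambda|}&=\frac{(-xq^2,-yq^8;q^{10})_\infty}{(q^3,q^7;q^{10})_\infty(q^4,q^{16};q^{20})_\infty}.
\end{align*}
\end{theorem}

The proof splits an infinite product off the sum side before \eqref{eq:RR} is used. Such a splitting turns out to exist throughout Andrews' theory of linked partition ideals \cite{And74,And76}.

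\begin{definition}\label{def:ideal}
An \emph{ideal of finite type} with modulus $T$ is an infinite set $\mI$ of partitions, with uniformly bounded multiplicities, of the following form. There are finite sets $\mF$ and $\mF_0$ of partitions such that $\lambda\in\mI$ if and only if $\lambda$ contains, as a submultiset, no member of $\mF_0$ and no translate of a member of $\mF$ by a multiple of $T$. The \emph{step} of $\mI$ is the least divisor $d$ of $T$ such that, for large $n$, the one-part partition $(n)$ is in $\mI$ exactly when $(n+d)$ is.
\end{definition}

Every infinite linked partition ideal in the sense of \cite[Chapter 8]{And76} is of finite type: take for $\mF$ the minimal nonmembers whose smallest part is at most $T$. The set $\mF_0$ allows for initial conditions. Let $\mP_{b,N}$ be the set of partitions into parts from $\{b,b+N,b+2N,\ldots\}$.

\begin{theorem}\label{th:core}
Let $\mI$ be an ideal of finite type, let $a$ be a multiple of its step, and let $M\ge1$. There are positive integers $h$ and $b<N$, with $b\equiv a\pmod M$ arbitrarily large and $M\mid N$, and a subset $\mC\subset\mI$, for which the construction of Section~\ref{sec:core} gives a bijection
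\[
\mI\longrightarrow\mC\times\mP_{b,N},\qquad\lambda\longmapsto(\core\lambda,\quo\lambda),
\]
with $|\lambda|=|\core\lambda|+|\quo\lambda|$. Hence
\begin{equation}\label{eq:core-gf}
\sum_{\lambda\in\mI}z^{\sharp(\quo\lambda)}q^{|\lambda|}=\frac{(q^b;q^N)_\infty}{(zq^b;q^N)_\infty}\sum_{\lambda\in\mI}q^{|\lambda|}.
\end{equation}
Moreover, if $F_\ell(z)$ is the contribution to the left-hand side of the partitions with $\ell$ parts, then for each $0\le r<h$ the series
\begin{equation}\label{eq:Borel}
\frac{1}{(-zy;q^N)_\infty}\sum_{n\ge0}(zq^b;q^N)_nF_{hn+r}(z)\,q^{-bn-N\binom n2}y^n
\end{equation}
is independent of $z$.
\end{theorem}

The last assertion determines $F_\ell(z)$ from the unrefined series $F_\ell(1)$. The bijection is built from the difference conditions alone, and it exists whether or not $\mI$ satisfies an identity. When it does, we obtain the following.

\begin{corollary}\label{cor}
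In Theorem \ref{th:core}, suppose that $\mI$ is equinumerous with the partitions into parts from a set $S$ containing all large integers $\equiv a\pmod M$, and take $b$ large. Then for every $n$ and every $\pi\in\mP_{b,N}$, the number of $\lambda\in\mI$ of size $n$ with $\quo\lambda=\pi$ equals the number of partitions of $n$ into parts from $S$ whose parts $\equiv b\pmod N$ form $\pi$.
\end{corollary}

The step is $1$ for the identities of Rogers--Ramanujan, Gordon, Bressoud, G\"ollnitz--Gordon, Schur, G\"ollnitz and Capparelli. It is also $1$ for the modulo $9$ identities of Kanade and Russell \cite{KR}, recently proved in \cite{Miz,Xia}. In all these cases the corollary applies to every residue class of the product.

We now turn to the limits. The statistics in \cite{AG,AC} can be read off by looking at each part separately, whereas $D(\lambda)$ and $\quo\lambda$ carry information from one end of $\lambda$ to the other. For the Rogers--Ramanujan identities this cannot be avoided.

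\begin{definition}\label{def:local}
Given $M$, cut $\lambda\in\mR_\delta$ into the blocks
\[
\beta_j=\{i:1\le i\le M,\ jM+i\text{ is a part of }\lambda\},\qquad j\ge0.
\]
A statistic $s$ on $\mR_\delta$ is \emph{local} if, for some $M$ and some integer-valued functions $g_0$ and $g$ with $g(\varnothing,\varnothing)=0$,
\[
s(\lambda)=g_0(\beta_0,\beta_1)+\sum_{j\ge1}g(\beta_j,\beta_{j+1}).
\]
\end{definition}

Here $M$ may be replaced by any multiple. The local statistics include the number of parts in a residue class and the number of gaps of a given size. More generally they include all integer combinations of counts of bounded patterns in prescribed positions modulo some integer, with arbitrary corrections for small parts.

\begin{theorem}\label{th:rigid}
Let $\delta\in\{1,2\}$ and let $s$ be a local statistic on $\mR_\delta$. Suppose that
\begin{equation}\label{eq:product}
\sum_{\lambda\in\mR_\delta}z^{s(\lambda)}q^{|\lambda|}=z^{a_0}\prod_{i}(z^{a_i}q^{b_i};q^{M_i})_\infty^{e_i},
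\end{equation}
a finite product with integers $a_i,e_i$ and positive integers $b_i,M_i$. Then $s(\lambda)$ depends only on the parts of $\lambda$ below a fixed bound.
\end{theorem}

Factors $(-z^aq^b;q^M)_\infty$ and $1\pm z^aq^b$ are of the form allowed in \eqref{eq:product}. Refinements in several variables are covered by treating one variable at a time.

Theorem \ref{th:rigid} is a nonexistence theorem in the tradition of Lehmer \cite{Leh} and Alder \cite{Ald}. As the size of the patterns is unrestricted, no inspection of initial coefficients can prove it. Instead we compare the mean and the variance of $s$ with those predicted by \eqref{eq:product}, as $q$ approaches roots of unity. Asymptotics at roots of unity were used in \cite{GZ,CGZ} to obstruct the modularity of Nahm sums.

\section{Proof of Theorem \ref{th:RR}}

We start from the separation of odd and even parts used by Bressoud \cite{Bre}. Subtract $0,2,4,\ldots$ from the parts of $\lambda\in\mR_\delta$, taken in increasing order. Parities are preserved, and the result is an arbitrary partition with parts at least $\delta$. Denote its odd parts by $\mu_1\ge\cdots\ge\mu_n$ and its even parts by $\nu_1\le\cdots\le\nu_k$. Put $\mu_{n+1}=2\delta-1$, and write $\mu_j-\mu_{j+1}=2m_j$ and $\nu_i^*=\nu_i+2(i-1)+2n$. Thus $\lambda$ is encoded by $n\ge0$, arbitrary integers $m_1,\ldots,m_n\ge0$, and an arbitrary finite set $\{\nu_i^*\}$ of even integers larger than $2n$. Its size is
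\[
|\lambda|=(n+k)(n+k-1)+\sum_{j\le n}\mu_j+\sum_i\nu_i=n^2+2(\delta-1)n+\sum_{j\le n}2jm_j+\sum_i\nu_i^*.
\]

The even part of $\lambda$ that produces $\nu_i$ is $\nu_i+2(i-1)$ plus twice the number of odd parts below it, so it contributes $\nu_i^*$ to $D(\lambda)$. Also $o_j-o_{j+1}=2m_j+2k_j+2$. Therefore
\[
D(\lambda)=\{\nu_1^*,\ldots,\nu_k^*\}\cup\{2j:m_j\text{ is odd}\}.
\]
For each $n$, the two sets together range over all finite sets of positive even integers. Hence
\[
\sum_{\lambda\in\mR_\delta}q^{|\lambda|}\prod_{e\in D(\lambda)}z_e=\prod_{e\text{ even}}(1+z_eq^e)\sum_{n\ge0}\frac{q^{n^2+2(\delta-1)n}}{(q^4;q^4)_n}.
\]
Setting every $z_e=1$ and using \eqref{eq:RR} evaluates the last sum; this evaluation is due to Rogers \cite{Rog}. Now set $z_e=1$ only for $e\not\equiv\pm\delta\pmod5$. The right-hand side becomes
\[
\prod_{\substack{e\equiv\pm\delta\ (5)\\ e\text{ odd}}}\frac1{1-q^e}\prod_{\substack{e\equiv\pm\delta\ (5)\\ e\text{ even}}}\frac{1+z_eq^e}{1-q^{2e}},
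\]
in which $z_e$ records that $e$ has odd multiplicity.\qed

\begin{example}
The partitions $9$, $8+1$, $7+2$, $6+3$, $5+3+1$ have $D=\varnothing$, $\{8\}$, $\{4\}$, $\{2,6\}$, $\varnothing$. Keeping the elements $\equiv\pm1\pmod5$ leaves $\{4\}$, $\{6\}$ and three empty sets. These correspond to $4\,1^5$, to $6\,1^3$, and to $9$, $4^2\,1$, $1^9$.
\end{example}

\section{Cores and quotients}\label{sec:core}

We prove Theorem \ref{th:core} with two families of moves. The first accounts for the small parts of the quotient and the second for the large parts. The terminology is borrowed from Littlewood's cores and quotients. Moves of clusters of parts have been designed for particular ideals, for instance in \cite{War,Kur}; here the clusters are made sparse enough to suit any ideal.

Let $d$ be the step of $\mI$ and let $B$ bound the multiplicities. Choose a multiple $R$ of $T$ exceeding every part that occurs in $\mF\cup\mF_0$. We use three consequences of Definition \ref{def:ideal}.
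\begin{itemize}
\item A union of members of $\mI$ at mutual distances at least $R$ is in $\mI$.
\item Translation by a multiple of $T$ takes a member of $\mI$ to a member, provided that the resulting parts are at least $R$.
\item For $n\ge R$, whether $(n)\in\mI$ depends only on $n$ modulo $d$. Since $\mI$ is infinite, it holds for some class, which we call $\rho$.
\end{itemize}
Put $\eta=BR$. Any $R$ consecutive integers contain at most $\eta$ parts of a member of $\mI$. Choose a multiple $h>4\eta$ of $2d$, and put $w=(h+1)R$. Next choose a multiple $c$ of $d$ with $c\equiv a\pmod M$, and a multiple $K$ of $TM$, such that
\begin{equation}\label{eq:large}
c\ge2hw,\qquad K-c\ge2hw.
\end{equation}
Finally set $N=hK$ and $b=N-K+c$.

\subsection{Stretching}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell)\in\mI$, and write $\ell=hn+r$ with $0\le r<h$. We call $\lambda_h,\lambda_{2h},\ldots,\lambda_{nh}$ the \emph{pivots}. For $1\le i\le n$, let $\sigma_i$ add $K$ to each of $\lambda_1,\ldots,\lambda_{hi-1}$ and add $c$ to $\lambda_{hi}$. By the three facts above, $\sigma_i\lambda\in\mI$. The maps $\sigma_i$ commute, and $\sigma_i$ raises the size by $b+(i-1)N$.

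Call the pivot $\lambda_{hi}$ \emph{loose} if $\sigma_i^{-1}\lambda$ is a weakly decreasing sequence of positive integers that belongs to $\mI$. Call $\lambda$ \emph{tight} if no pivot is loose. A forbidden submultiset of $\sigma_i^{-1}\lambda$ cannot lie wholly below the pivot, and it can lie wholly above only if it belongs to $\mF_0$. So $\lambda_{hi}$ is loose exactly when, with $\lambda_{\ell+1}=0$,
\begin{itemize}
\item[(L1)] $\lambda_{hi-1}-K\ge\lambda_{hi}-c\ge\max(\lambda_{hi+1},1)$, and
\item[(L2)] the parts of $\sigma_i^{-1}\lambda$ at distance less than $R$ from $\lambda_{hi}-c$ form a member of $\mI$.
\end{itemize}
Since $\lambda_j\ge R$ for $j\le\ell-\eta$, we deduce:
\begin{itemize}
\item[(L3)] Looseness of $\lambda_{hi}$ depends only on the parts $\lambda_j$ with $|j-hi|\le\eta$. If $hi\le\ell-2\eta$, it is unaffected by adding $K$ to all of these parts.
\end{itemize}

\begin{lemma}\label{le:stretch}
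Each $\lambda\in\mI$ is uniquely of the form $\sigma_1^{m_1}\cdots\sigma_n^{m_n}\tau$ with $\tau$ tight and all $m_i\ge0$.
\end{lemma}

\begin{proof}
Existence follows by induction on the size. By (L3), the maps $\sigma_j$ with $j\ne i$ do not affect whether the $i$th pivot is loose. Hence $m_i$ must be the number of times in succession that $\sigma_i$ can be undone.
\end{proof}

\subsection{Insertion}

Represent a partition with $\ell=hn+r$ parts by a lattice path starting at $(0,\ell)$. It has unit steps $\sE$ to the east and $\sS$ to the south, with one step $\sS$ at abscissa $X$ for each part equal to $X$, and it ends with infinitely many steps $\sE$. The horizontal run at height $Y$ is the gap between $\lambda_{Y+1}$ and $\lambda_Y$. Put
\[
\kappa_Y=\begin{cases}c+R&\text{if }Y\equiv0\pmod h,\\ K-c+R&\text{if }Y\equiv-1\pmod h,\\ 0&\text{if }Y\equiv h/2\pmod h,\\ R&\text{otherwise.}\end{cases}
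\]
A vertex $(X,Y)$ is \emph{open} if it is immediately preceded by at least $\kappa_Y$ steps $\sE$. We make one exception: if $Y=\ell\equiv-1\pmod h$, then $R$ steps suffice.

For $e\ge0$ put $\Sigma_e(Y)=b+(n+e)N-KY$. Let $v_e$ be the first open vertex $(X,Y)$ satisfying
\begin{equation}\label{eq:stop}
\Sigma_e(Y)\le h(X+K-\kappa_Y-w).
\end{equation}
It exists because the last run is infinite. Both $\Sigma_e(Y)$ and $\kappa_Y$ depend only on $e$, $r$ and $\ell-Y$. So, for fixed $r$, the vertex $v_e$ is recognized from the steps preceding it.

\begin{lemma}\label{le:room}
At $v_e=(X,Y)$ we have $\Sigma_e(Y)\ge h(X+w)$.
\end{lemma}

\begin{proof}
Note that every vertex of height $\equiv h/2\pmod h$ is open. Suppose first that $v_e$ is the first open vertex of the path. Then $X$ is at most the sum of the run lengths required at the heights $\ell,\ell-1,\ldots,Y$, and there are at most $h$ such heights. There are three cases:
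\begin{itemize}
\item if $Y>hn$, then $X\le hR$ and $\Sigma_e(Y)\ge c$;
\item if $Y=hn$, then $X\le c+hR$ and $\Sigma_e(Y)\ge hc+(h-1)(K-c)$;
\item if $Y<hn$, then $X\le K+hR$ and $\Sigma_e(Y)\ge hK+c$.
\end{itemize}
In each case \eqref{eq:large} gives the claim.

Otherwise let $(X',Y')$ be the preceding open vertex, at which \eqref{eq:stop} fails. If $Y'=Y$, then $X=X'+1$, and it suffices to note that $K-\kappa_Y\ge2w+1$. If $Y'>Y$, then $(X',Y')$ ends its run, and $X-X'\le\kappa_{Y'-1}+\cdots+\kappa_Y$. No height strictly between $Y$ and $Y'$ is $\equiv h/2$, so $\kappa_{Y'}+\cdots+\kappa_Y\le K+hR$. Therefore
\[
\Sigma_e(Y)\ge\Sigma_e(Y')+K>h(X'+K-\kappa_{Y'}-w)+K\ge h(X-hR-w)+K,
\]
and this is at least $h(X+w)$ because $K\ge3hw$.
\end{proof}

We next choose $h$ integers in the class $\rho$ modulo $d$ with sum $\Sigma=\Sigma_e(Y)$, which is a multiple of $d$. Take the highest progression of $h$ terms in this class with difference $R$ and sum at most $\Sigma$, and add $d$ to as many of its largest terms as are needed. Call the result the \emph{cluster}. Its consecutive differences are $R$ or $R+d$, and its terms are within $hR$ of $\Sigma/h$. By \eqref{eq:stop} and Lemma \ref{le:room}, it lies in the interval
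\begin{equation}\label{eq:margin}
[X+R,\ X+K-\kappa_Y-R].
\end{equation}
Let $\iota_e$ add $K$ to the $Y$ largest parts and adjoin the cluster. In terms of paths, $\iota_e$ inserts at $v_e$ a word $P_e$ with $K$ steps $\sE$ and $h$ steps $\sS$. It adds $h$ parts and raises the size by $b+(n+e)N$. The steps before $v_e$ are unchanged and determine $P_e$, so $\iota_e$ is injective.

\begin{lemma}\label{le:tight}
If $\tau\in\mI$, then $\iota_e\tau\in\mI$, and $\iota_e\tau$ is tight if and only if $\tau$ is tight.
\end{lemma}

\begin{proof}
Membership follows from \eqref{eq:margin}. Exactly one pivot of $\iota_e\tau$ lies in the cluster. It has a neighbor at distance at most $R+d$, so it violates (L1). The other pivots correspond to those of $\tau$, and we show that their looseness is unchanged.

If $Y\equiv h/2\pmod h$, this follows from (L3) and $h>4\eta$. Otherwise consider the run through $v_e$ in $\tau$, and the two runs bordering the cluster in $\iota_e\tau$. All three have length at least $R$. If the first lies just below a pivot of $\tau$, all three have length at least $c+R$; if it lies just above one, at least $K-c+R$. So (L1) is unchanged for each pivot.

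Suppose (L1) holds for a pivot. After the stretching at that pivot is undone, these runs still have length at least $R$. Hence the parts in (L2) all lie on the same side of the insertion as the pivot. If the pivot is below the insertion, they are the same for $\tau$ and $\iota_e\tau$. If it is above, they are at least $R$ and differ by the translation $K$. So (L2) is unchanged as well.
\end{proof}

Call a tight partition \emph{$e$-reducible} if it equals $\iota_e\tau$ for some tight $\tau$.

\begin{lemma}\label{le:insert}
The maps $\iota_e$ commute. Every tight partition is uniquely of the form $\prod_e\iota_e^{k_e}\tau_0$, where finitely many $k_e\ge0$ are nonzero and $\tau_0$ is tight and not $e$-reducible for any $e$.
\end{lemma}

\begin{proof}
Let $e'>e$ and $v_e=(X,Y)$. We claim that the path does not reach $v_{e'}$ as long as it follows $P_e$ from $v_e$, nor, if it completes $P_e$, at any abscissa up to $X+K+R$. By \eqref{eq:stop}, it is enough to check that such a vertex $(X',Y')$ satisfies
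\[
h(X'-w)<\Sigma_e(Y)+K(Y-Y').
\]
Until the whole cluster has been passed, $X'\le\Sigma_e(Y)/h+hR$. Afterwards $Y-Y'\ge h$ and $X'\le X+K+R$, and Lemma \ref{le:room} applies. This proves the claim.

Insertion of $P_e$ preserves the openness of the later vertices, by \eqref{eq:margin}. At each of them it raises both $\Sigma_{e'}$ and $h$ times the abscissa by $N$. Together with the claim, this shows that $v_{e'}$ and its cluster are simply translated by $K$. Hence $\iota_e$ and $\iota_{e'}$ commute.

By Lemma \ref{le:tight}, a tight partition is $e$-reducible exactly when $P_e$ follows $v_e$ and its deletion leaves a member of $\mI$. The latter condition involves only parts smaller than $X+K+R$. By the claim, $e$-reducibility is therefore decided by the steps before $v_{e'}$, and is not affected by $\iota_{e'}$.

Existence of the decomposition follows by induction on the size. For uniqueness, $k_0$ must be the number of times in succession that $\iota_0$ can be undone. Cancelling $\iota_0^{k_0}$ determines $k_1$ in the same way, and so on.
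\end{proof}

\subsection{Proof of Theorem \ref{th:core} and Corollary \ref{cor}}

Let $\mC$ be the set of tight partitions for which every $k_e$ is even. By Lemmas \ref{le:stretch} and \ref{le:insert}, each $\lambda\in\mI$ is uniquely
\[
\lambda=\sigma_1^{m_1}\cdots\sigma_{n+j}^{m_{n+j}}\,\iota_{e_1}\cdots\iota_{e_j}\gamma,
\]
where $\gamma\in\mC$, $n=\lfloor\sharp(\gamma)/h\rfloor$, $0\le e_1<\cdots<e_j$ and $m_i\ge0$. All such data occur. Define $\core\lambda=\gamma$. Let $\quo\lambda$ consist of $m_i$ copies of $b+(i-1)N$ for $1\le i\le n+j$, together with the $j$ parts
\[
b+(n+e_i+j-i)N,\qquad 1\le i\le j.
\]
Each insertion raises $n$ by one, so $|\lambda|=|\gamma|+|\quo\lambda|$.

Conversely, let $\gamma\in\mC$, and let $\pi\in\mP_{b,N}$ have parts $b+N\nu_1\ge b+N\nu_2\ge\cdots$. There is exactly one $j\ge0$ for which the first $j$ of the $\nu_i$ are at least $n+j-1$ and the others are at most $n+j-1$, namely the number of $i$ with $\nu_i\ge n+i-1$. This Durfee rectangle recovers the $e_i$ and the $m_i$. The bijection and \eqref{eq:core-gf} follow. So does Corollary \ref{cor}, since $\mC$ then has the generating function of the partitions into parts from $S$ that are $\not\equiv b\pmod N$.

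Finally, let $C_n$ be the generating function of the cores with $hn+r$ parts, and put $Q=q^N$. Summing over the $e_i$ and $m_i$ gives
\[
(zq^b;Q)_nF_{hn+r}(z)=\sum_{j=0}^nC_{n-j}\frac{(zq^b)^jQ^{j(n-1)}}{(Q;Q)_j}.
\]
Since $j(n-1)=\binom n2-\binom{n-j}2+\binom j2$, Euler's expansion of $(-zy;Q)_\infty$ shows that \eqref{eq:Borel} equals $\sum_nC_nq^{-bn}Q^{-\binom n2}y^n$.\qed

\section{Transfer matrices at roots of unity}\label{sec:transfer}

The notation of Section \ref{sec:core} is no longer in force. Fix $\delta$ and a local statistic $s$, and take $M$ in Definition \ref{def:local} divisible by $10$. Put
\[
F(\ep,q)=\sum_{\lambda\in\mR_\delta}e^{\ep s(\lambda)}q^{|\lambda|},\qquad L_r(q)=\partial_\ep^r\log F(\ep,q)\big|_{\ep=0}\quad(r=1,2).
\]
As $s(\lambda)=O(1+\sqrt{|\lambda|})$, the series converges for all $\ep\in\mathbb{C}$ and $|q|<1$. In this section we compute the limit of $tL_r(\zeta e^{-t})$ as $t\to0^+$. Throughout, $\zeta$ is a root of unity of order $m$, the integer $P$ is a common multiple of $m$ and $M$, and $\varphi=(1+\sqrt5)/2$.

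\subsection{Radial limits}

Let
\[
A(x)=\begin{pmatrix}1&x\\1&0\end{pmatrix}.
\]
Row $\delta$ of $A(q)\cdots A(q^n)$ lists the generating functions of the partitions in $\mR_\delta$ with all parts less than $n$, and with largest part equal to $n$. Put $\bM(x)=A(x\zeta)\cdots A(x\zeta^m)$. Its determinant is $-x^m$. Its trace has degree at most $m/2$ and is invariant under $x\mapsto\zeta x$, so it equals $1$. Hence the eigenvalues are
\[
y_\pm(x^m),\qquad\text{where } y_\pm(u)=\tfrac12\big(1\pm\sqrt{1+4u}\big).
\]
This computation goes back in essence to Schur \cite{Sch}.

Call $\zeta$ \emph{good} if the $\delta$th unit row vector is not a left eigenvector of $\bM(1)$ with eigenvalue $y_-(1)$. Write $\ee(\theta)=e^{2\pi i\theta}$.

\begin{lemma}\label{le:good}
If $5\nmid m$, then $\zeta$ is good. If $5\mid m$, there is a sign $\chi$, depending on $m$, such that $\ee(a/m)$ is good for all $a$ prime to $m$ with $\left(\frac a5\right)=\chi$.
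\end{lemma}

\begin{proof}
If $\zeta$ is not good, then $\sqrt5\in\mathbb{Q}(\zeta)$, so $5\mid m$. In that case each automorphism $\zeta\mapsto\zeta^k$ with $\left(\frac k5\right)=-1$ sends $y_-(1)$ to $y_+(1)$, and so $\zeta^k$ is good.
\end{proof}

Let $T(x)$ be the matrix indexed by blocks whose $(\beta,\beta')$ entry is $x^{\sharp(\beta)}q^{|\beta|}e^{\ep g(\beta,\beta')}$ if $\beta'$ may follow $\beta$, and $0$ otherwise. Put $\bT(x)=T(x)T(xq^M)\cdots T(xq^{P-M})$. Then
\begin{equation}\label{eq:transfer}
F(\ep,q)=\lim_{J\to\infty}\mathbf{u}\,\bT(q^P)\bT(q^{2P})\cdots\bT(q^{JP})\,\mathbf{v}_\varnothing.
\end{equation}
Here $\mathbf{v}_\varnothing$ is the unit column vector of the empty block, and the row vector $\mathbf{u}$, polynomial in $q$ and $e^{\pm\ep}$, accounts for the first $P/M$ blocks.

At $q=\zeta$ and $\ep=0$ we have $\tr\bT(x)^k=\tr\bM(x)^{kP/m}$ for all $k\ge1$, since both sides enumerate the subsets of a cycle of length $kP$ with no two adjacent elements. So for $q=\zeta$, $0\le x\le1$ and small complex $\ep$, the matrix $\bT(x)$ has a simple, strictly dominant eigenvalue $\Lambda(x,\ep)$, with $\Lambda(x,0)=y_+(x^m)^{P/m}$. The matrix $\bT(0)$ is independent of $q$, has rank one and fixes $\mathbf{v}_\varnothing$. Thus
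\[
\Phi_\zeta(x,\ep):=\frac1P\log\Lambda(x,\ep)
\]
is analytic, vanishes at $x=0$, and does not depend on $P$.

\begin{lemma}\label{le:limit}
If $\zeta$ is good, then for $r=1,2$,
\[
\rho_r(\zeta):=\lim_{t\to0^+}tL_r(\zeta e^{-t})=\int_0^1\partial_\ep^r\Phi_\zeta(x,0)\,\frac{dx}x.
\]
\end{lemma}

\begin{proof}
All estimates are uniform for $\ep$ in a small disc. Choose invertible matrices $W(x)$, smooth in $x\in[0,1]$ and $\ep$, such that $W^{-1}\bT W$ is block diagonal at $q=\zeta$, with blocks $\Lambda$ and $\Lambda'$. We may take $\mathbf{v}_\varnothing$ as the first column of $W(0)$. Replacing $P$ by a multiple, we may assume that $\|\Lambda'\|\le|\Lambda|/2$.

Now let $q=\zeta e^{-t}$, so that $x_j:=q^{jP}=e^{-jPt}$. The vectors
\[
v_j=W(x_j)^{-1}\bT(x_j)\cdots\bT(x_J)\mathbf{v}_\varnothing
\]
satisfy
\[
v_j=\left(\begin{pmatrix}\Lambda(x_j)&0\\0&\Lambda'(x_j)\end{pmatrix}+O(tx_j)\right)v_{j+1},\qquad v_{J+1}=\begin{pmatrix}1\\0\end{pmatrix}+O(x_J).
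\]
Split $v_j$ as $(v_j',v_j'')$ accordingly. For a suitable constant $C$, small $t$ and large $J$, descending induction gives
\[
\|v_j''\|\le Ct|v_j'|,\qquad v_j'=\big(\Lambda(x_j)+O(tx_j)\big)v_{j+1}'.
\]

The first entry of $\mathbf{u}W(1)$ is nonzero at $q=\zeta$, $\ep=0$. Otherwise $\mathbf{u}\bT(1)^k$ would be $o(\varphi^{kP/m})$. Among its entries are the generating functions for the partitions with parts less than $(k+1)P$, and with parts at most $(k+1)P$. So row $\delta$ of $\bM(1)^{kP/m}$ would also be $o(\varphi^{kP/m})$, contradicting goodness.

Since $\sum_jtx_j=O(1)$, it follows from \eqref{eq:transfer} that $F\ne0$ for small $t$, and that
\[
\log|F|=\sum_{j\ge1}\log|\Lambda(x_j,\ep)|+O(1).
\]
Hence $t\log|F|$ tends to $\int_0^1\operatorname{Re}\Phi_\zeta(x,\ep)\,dx/x$. These are harmonic functions of $\ep$ converging uniformly, so their derivatives converge too.
\end{proof}

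\subsection{Reduction to matrices of order two}

The size of $T(x)$ grows with $M$. We now remove this dependence. Define $f_+,f_-\in\mathbb{Z}[q^{\pm1}][[x]]$ by
\[
f_+(x)=\frac1{1+xf_+(qx)},\qquad f_-(qx)=\frac{x}{1+f_-(x)},\qquad f_-(0)=0,
\]
and put
\[
\Pi(x)=\frac{1}{1+f_+f_-}\begin{pmatrix}1\\f_+\end{pmatrix}\begin{pmatrix}1&f_-\end{pmatrix}.
\]
This is an idempotent of trace $1$, and the defining equations give
\begin{equation}\label{eq:Pi}
\Pi(x)A(x)=A(x)\Pi(qx).
\end{equation}
At $q=\zeta$, the matrix $\Pi(x\zeta^n)$ therefore commutes with $A(x\zeta^n)\cdots A(x\zeta^{n+m-1})$. As $\Pi(0)=A(0)$, it is the Taylor series of the spectral projection for $y_+(x^m)$. In particular it continues analytically along $[0,1]$.

A \emph{perturbation} is an $M$-periodic sequence $B=(B_n(x))_{n\in\mathbb{Z}}$ of $2\times2$ matrices over $\mathbb{Q}(q)[x^{\pm1}]$. Provided that $\zeta$ is not a pole of $B$, we put
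\[
\mu_B(x)=\frac1P\sum_{n=1}^P\tr\big(\Pi(x\zeta^n)B_n(x\zeta^n)\big)\Big|_{q=\zeta}.
\]
Call $B$ \emph{trivial} if
\begin{equation}\label{eq:trivial}
B_n(x)=h_n(x)I+Z_n(x)-A(x)Z_{n+1}(qx)A(x)^{-1}
\end{equation}
for a perturbation $Z$ and an $M$-periodic sequence of scalars $h_n\in\mathbb{Q}(q)[x^{\pm1}]$. In this case \eqref{eq:Pi} makes the terms involving $Z$ telescope, and $\mu_B=P^{-1}\sum_nh_n(x\zeta^n)$. A power $x^j$ survives in this sum only if $\zeta^{jM}=1$. So \emph{$\mu_B$ is constant if $B$ is trivial and $m$ is large}.

\begin{lemma}\label{le:reduce}
There is a perturbation $B$ such that $\partial_\ep\Phi_\zeta(x,0)=\mu_B(x)$ for all $\zeta$. If $B$ is trivial, there is a perturbation $B'$ such that $\partial_\ep^2\Phi_\zeta(x,0)=\mu_{B'}(x)$ for all $\zeta$ of large order.
\end{lemma}

\begin{proof}
Let $E_{ij}$ denote the matrix units. For a block $\beta$, let $A_\beta(x)$ be the ordered product, over $1\le i\le M$, of $xq^iE_{12}$ if $i\in\beta$ and of $E_{11}+E_{21}$ if $i\notin\beta$. Since $E_{12}^2=0$, products of these matrices enforce the difference condition, and
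\[
\sum_\beta A_\beta(x)=\bA(x):=A(xq)\cdots A(xq^M).
\]
A superscript $(j)$ will mean the substitution $x\mapsto xq^{jM}$. With $\gamma=e^{\ep g}-1$, define $Y_1=O(\ep)$ and $Y_2=O(\ep^2)$ by
\begin{align*}
Y_1\bA^{(1)}&=\sum_{\beta,\beta'}\gamma(\beta,\beta')A_\beta A_{\beta'}^{(1)},\\
Y_2\bA^{(1)}\bA^{(2)}+Y_1Y_1^{(1)}\bA^{(2)}&=\sum_{\beta,\beta',\beta''}\gamma(\beta,\beta')\gamma(\beta',\beta'')A_\beta A_{\beta'}^{(1)}A_{\beta''}^{(2)}.
\end{align*}
As $\det\bA$ is a monomial, we may write
\[
\bA+Y_1+Y_2\equiv\big(I+\ep B_1(xq)+\ep^2C_1(xq)\big)\bA\pmod{\ep^3}
\]
with $B_1,C_1$ over $\mathbb{Q}[q^{\pm1},x^{\pm1}]$. Extend these to perturbations by putting $B_n=C_n=0$ for $n\not\equiv1\pmod M$.

Let $q=\zeta$. In $\tr\bT(x)^k$, a cyclic sequence of blocks carries the factor $\prod_j(1+\gamma(\beta_j,\beta_{j+1}))$. Expand it and keep the terms with at most two factors $\gamma$. The definition of $Y_1$ reproduces a single factor, or two factors with no block in common. The definition of $Y_2$ reproduces two consecutive factors. So for $k\ge4$, the trace of $\bT(x)^k$ agrees modulo $\ep^3$ with the trace of the $k$th power of
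\begin{equation}\label{eq:small}
\prod_{n=1}^P\big(I+\ep B_n(x\zeta^n)+\ep^2C_n(x\zeta^n)\big)A(x\zeta^n).
\end{equation}
Fix $x\in(0,1]$, take logarithms, divide by $k$ and let $k\to\infty$. The convergence is uniform for small $\ep$, so the two dominant eigenvalues agree modulo $\ep^3$. The first-order perturbation formula for a simple eigenvalue now gives $\partial_\ep\Phi_\zeta(x,0)=\mu_B$.

Suppose that \eqref{eq:trivial} holds. Then there is a perturbation $C'$ such that, modulo $\ep^3$,
\[
(I+\ep Z_n)^{-1}(I+\ep B_n+\ep^2C_n)A\,\big(I+\ep Z_{n+1}(qx)\big)\equiv(1+\ep h_n)(I+\ep^2C_n')A.
\]
Replacing each factor of \eqref{eq:small} by the left-hand side only conjugates the product. So we may take $B_n'=2C_n'-h_n^2I$.
\end{proof}

\subsection{A normal form}

We write $\qbin nk=(q;q)_n/((q;q)_k(q;q)_{n-k})$.

\begin{lemma}\label{le:normal}
Every perturbation is the sum of a trivial one and one of the form $(c_n(q)E_{22})_n$ with $c_n\in\mathbb{Q}(q)$. Moreover, the lower right entry of $\Pi(x)$ is $\sum_{j\ge1}p_j(q)x^j$, where
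\[
p_j(q)=(-1)^{j-1}q^{-\binom{j+1}2}\qbin{2j-1}{j}.
\]
\end{lemma}

\begin{proof}
Adjoin the $M$th roots of unity to $\mathbb{Q}(q)$, and fix a nonzero $\omega$ in the resulting field. We work modulo scalar matrices and the matrices $Z(x)-\omega A(x)Z(qx)A(x)^{-1}$. Put $H_k=x^kE_{22}$, $U_k=x^kE_{12}$, $V_k=x^kE_{21}$ and $\xi_k=\omega q^k$. Taking $Z=H_k$, $V_{k-1}$ and $U_k$ in turn gives
\[
H_k\equiv-\xi_k(H_k+U_k),\qquad V_{k-1}\equiv\xi_{k-1}U_k,\qquad U_k\equiv\xi_k(V_{k-1}-U_{k-1}-2H_{k-1}).
\]
The first two relations express $U_k$ and $V_{k-1}$ through $H_k$. The third then becomes
\begin{equation}\label{eq:H}
(1+\xi_k^{-1})(1-\xi_k\xi_{k-1})H_k\equiv\xi_k(1-\xi_{k-1}^{-1})H_{k-1}.
\end{equation}

Let $\omega^M=1$. The coefficient on the left is nonzero for $k\ge1$, and the one on the right is nonzero for $k\le0$. So every matrix is congruent to a multiple of $H_0$. Each perturbation is a sum of sequences $(\omega^nB(x))_n$, which proves the first assertion over the larger field. A linear projection of that field onto $\mathbb{Q}(q)$ proves it as stated.

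Now let $\omega=q^{-j}$. By \eqref{eq:Pi}, the coefficient of $x^j$ in $\tr((\Pi-\frac12I)Z)$ depends only on the class of $Z$. Applying this functional to \eqref{eq:H} with $k=1$ gives
\[
(1+q^{j-1})(1-q^{1-2j})p_{j-1}=q^{1-j}(1-q^j)p_j,\qquad p_0:=-\tfrac12.
\]
The stated formula solves this recurrence.
\end{proof}

For $\omega^M=1$, put $\hat c_\omega(q)=M^{-1}\sum_{n=1}^Mc_n(q)\omega^n$. Also put
\[
J(\alpha)=\int_0^1\frac{u^{\alpha-1}\,du}{\sqrt{1+4u}}>0,\qquad\text{so that }J(\tfrac12)=3\log\varphi.
\]

\begin{lemma}\label{le:residue}
Let $B$ have the normal form $(c_nE_{22})_n$. If $m$ is large and $\mu_B(0)=0$, then
\begin{equation}\label{eq:residue}
m\int_0^1\mu_B(x)\frac{dx}x=\hat c_1(\zeta)\log\varphi+\sum_{\substack{0<k\le m/2\\ \zeta^{kM}=1}}\hat c_{\zeta^k}(\zeta)\,p_k(\zeta)\,J(k/m).
\end{equation}
If $m=2k$, then $p_k(\zeta)=(-1)^k$.
\end{lemma}

\begin{proof}
The trivial part of $B$ contributes a constant, which must be zero. Hence $\mu_B=\sum\hat c_{\zeta^j}(\zeta)p_j(\zeta)x^j$, summed over $j\ge1$ with $\zeta^{jM}=1$. The $q$-Lucas theorem \cite{Oli} says that at $q=\zeta$,
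\[
\qbin{am+a'}{bm+b'}=\binom ab\qbin{a'}{b'}\qquad(0\le a',b'<m).
\]
Also, $(-1)^j\zeta^{-\binom{j+1}2}$ changes sign when $j$ increases by $m$. It follows that
\[
p_{mi}(\zeta)=(-1)^{i-1}\binom{2i-1}i,\qquad
p_{k+mi}(\zeta)=\begin{cases}(-1)^i\binom{2i}ip_k(\zeta)&\text{if }0<k\le m/2,\\0&\text{if }m/2<k<m.\end{cases}
\]
With $u=x^m$, the corresponding series are $uy_+'(u)/y_+(u)$ and $p_k(\zeta)x^k/\sqrt{1+4u}$. Integration gives \eqref{eq:residue}. The last assertion holds because $\qbin{m-1}k=(-1)^k\zeta^{-\binom{k+1}2}$ at $q=\zeta$.
\end{proof}

\section{Proof of Theorem \ref{th:rigid}}

Assume \eqref{eq:product}, and take $M$ divisible by $10$ and by every $M_i$. We first compute the limits $\rho_r(\zeta)$ of Lemma \ref{le:limit} from the product. Comparison with \eqref{eq:residue} will show that the perturbation $B$ of Lemma \ref{le:reduce} is trivial, and then that $\rho_2(1)=0$.

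\subsection{The product side}

Up to an additive constant,
\[
L_r(q)=\sum_{n,k\ge1}u_r(n)k^{r-1}q^{nk},
\]
where $u_r$ is integer-valued and eventually $M$-periodic. We replace $u_r$ by the periodic function with which it eventually agrees, and denote its mean by $\bar u_r$. This changes $L_1$ by a function regular at all roots of unity of large order. It changes $L_2$ by a combination of functions $q^n/(1-q^n)^2$, whose expansions at $q=\zeta e^{-t}$ never contain a term in $t^{-1}$.

\begin{lemma}\label{le:product}
Let $\zeta$ be good and let $p$ be a large prime.
\begin{enumerate}
\item[(i)] For large $m$ we have $|\rho_1(\zeta)|\le m^{O(1)}$.
\item[(ii)] If $m=p$, then $\bar u_1=0$ and $p\,\rho_1(\zeta)=\sum_{n\ge1}u_1(pn)/n$.
\item[(iii)] If $m=1$ or $m=p$, then $\rho_2(\zeta)=-\bar u_2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=mM$, and let $Z(\sigma,\alpha)$ be the Hurwitz zeta function. At $q=\zeta e^{-t}$, the Mellin transform of the series is $\Gamma(\sigma)\mathcal{D}(\sigma)$, where
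\[
\mathcal{D}(\sigma)=P^{r-1-2\sigma}\sum_{i,j=1}^Pu_r(i)\zeta^{ij}Z(\sigma,i/P)\,Z(\sigma-r+1,j/P).
\]
Up to $O(t^{-1/2})$, the series is the sum of the residues of $\Gamma(\sigma)\mathcal{D}(\sigma)t^{-\sigma}$ at $\sigma=1$ and $\sigma=2$. Since the limit $\rho_r(\zeta)$ exists, there is no term $t^{-1}\log t$. So the pole of $\mathcal{D}$ at $1$ is at most simple, with residue $\rho_r(\zeta)$.

Recall that $Z(\sigma,\alpha)=(\sigma-1)^{-1}-\psi(\alpha)+O(\sigma-1)$, where $\psi=\Gamma'/\Gamma$, and that $Z(0,\alpha)=\frac12-\alpha$. We obtain $\sum_{i,j}u_1(i)\zeta^{ij}=0$ and
\begin{align*}
\rho_1(\zeta)&=-P^{-2}\sum_{i,j}u_1(i)\zeta^{ij}\big(\psi(i/P)+\psi(j/P)\big),\\
\rho_2(\zeta)&=P^{-1}\sum_{i,j}u_2(i)\zeta^{ij}\big(\tfrac12-j/P\big).
\end{align*}
This proves (i). If $m$ is prime to $M$, then $\sum_iu_r(i)\zeta^{ij}$ equals $P\bar u_r$ when $m\mid j$, and $0$ otherwise. This gives (iii) and $\bar u_1=0$. For $m=p$ there remains
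\[
\rho_1(\zeta)=-\frac1{pM}\sum_{n=1}^Mu_1(pn)\psi(n/M)=\frac1p\sum_{n\ge1}\frac{u_1(pn)}n.\qedhere
\]
\end{proof}

From now on $(c_nE_{22})_n$ is a normal form of the perturbation $B$ of Lemma \ref{le:reduce}. For good $\zeta$ of large order, the right-hand side of \eqref{eq:residue} equals $m\rho_1(\zeta)$.

\subsection{The coefficients with $\omega\ne\pm1$}

\begin{lemma}\label{le:twisted}
If $\omega\ne\pm1$, then $\hat c_\omega=0$.
\end{lemma}

\begin{proof}
We show that otherwise \eqref{eq:residue} would be exponentially large. Put
\[
f(y)=\log|2\sin\pi y|,\qquad V(\theta)=\int_0^{2\theta}f-2\int_0^\theta f=\int_0^\theta\log(4\cos^2\pi y)\,dy.
\]
The function $V$ is odd and has period $1$. It increases strictly on $[0,\frac13]$ and decreases strictly to $0$ on $[\frac13,\frac12]$.

Suppose the lemma is false. Since $c_n\in\mathbb{Q}(q)$, the functions $\hat c_\omega$ and $\hat c_{\bar\omega}$ vanish together. So there is $\theta\in(0,\frac12)\cap M^{-1}\mathbb{Z}$ with $\hat c_{\ee(\theta)}\ne0$. Among these choose $\theta_0$ with $V(\theta_0)$ maximal.

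For each sign $\chi$, choose a positive integer $a_\chi$ prime to $M$, with $\left(\frac{a_\chi}5\right)=\chi$, such that $a_\chi\alpha\equiv\theta_0\pmod1$ for some $\alpha\in(0,\frac12)\cap M^{-1}\mathbb{Z}$. This is possible because negating $a_\chi$ modulo $M$ replaces $\alpha$ by $1-\alpha$ and preserves $\chi$. Let $m$ run through the multiples of $M$ that are $\equiv1\pmod{a_+a_-}$. By Lemma \ref{le:good}, for one $a\in\{a_+,a_-\}$ the root $\zeta=\ee(a/m)$ is good for infinitely many such $m$. We let $m\to\infty$ through these values.

The indices in \eqref{eq:residue} are $k=\alpha m$ with $\alpha\in(0,\frac12]\cap M^{-1}\mathbb{Z}$. The terms involving $\hat c_{\pm1}$ have at most polynomial growth. For $\alpha<\frac12$, let $\theta$ be the fractional part of $a\alpha$. Then $\theta\ne0,\frac12$, and
\[
\log|p_k(\zeta)|=\sum_{n=1}^{2k}f(an/m)-2\sum_{n=1}^kf(an/m)-\log|1+\ee(\theta)|.
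\]
On $[0,1]$, the function $f(ay)$ is the sum of $\sum_{i=0}^a\log|y-i/a|$ and a real analytic function. Apply the Euler--Maclaurin formula to the analytic function and Stirling's series to the logarithms. The fractional parts of $mi/a$ do not depend on $m$, so the interior singularities contribute constants. We obtain the asymptotic expansion
\begin{align}\label{eq:EM}
\log|p_k(\zeta)|\sim{}&\frac maV(\theta)-\frac12\log m+C_\alpha\notag\\
&+\sum_{j\ge1}\frac{\mathrm{B}_{2j}}{(2j)!}\Big(\frac am\Big)^{2j-1}\Big(f^{(2j-1)}(2\theta)-2f^{(2j-1)}(\theta)+\gamma_j\Big).
\end{align}
Here the $\mathrm{B}_{2j}$ are Bernoulli numbers, and the $\gamma_j$, which come from the endpoint $y=0$, do not depend on $\alpha$.

A nonzero rational function of $\zeta$ is bounded above and below by powers of $m$. So the term with $\theta=\theta_0$ grows exponentially. By Lemma \ref{le:product}(i), it must be cancelled by another term with the same value of $V$. Hence there are exactly two terms of maximal growth, with indices $k_1,k_2$ and with
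\[
0<\theta_1<\tfrac13<\theta_2<\tfrac12.
\]
Up to an exponentially small relative error, $p_{k_1}(\zeta)/p_{k_2}(\zeta)$ is then a fixed rational function of $\zeta=\ee(a/m)$. So the power series in $1/m$ in the expansion of $\log|p_{k_1}(\zeta)/p_{k_2}(\zeta)|$ has a positive radius of convergence.

We show that this is false. Let $[\theta]$ be the indicator function of $\theta+\mathbb{Z}$ minus that of $-\theta+\mathbb{Z}$. For $j\ge2$, the partial fraction expansion of the cotangent gives
\[
f^{(2j-1)}(\theta)=(2j-2)!\sum_{y>0}[\theta](y)\,y^{1-2j}.
\]
By \eqref{eq:EM}, the coefficient of $(a/m)^{2j-1}$ in our series is therefore
\[
\frac{\mathrm{B}_{2j}}{2j(2j-1)}\sum_{y>0}\nu(y)\,y^{1-2j},\qquad\nu=[2\theta_1]-2[\theta_1]-[2\theta_2]+2[\theta_2].
\]
Both $[\theta_1]$ and $[2\theta_2]$ vanish at $\theta_2$, so $\nu(\theta_2)\ge1$. Thus the support of $\nu$ has a least positive point $y_0$, and the inner sum is asymptotic to $\nu(y_0)y_0^{1-2j}$. The Bernoulli numbers grow factorially, so the series diverges. This is a contradiction.
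\end{proof}

\subsection{The coefficients with $\omega=\pm1$}

\begin{lemma}\label{le:untwisted}
We have $\hat c_1=\hat c_{-1}=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ have large prime order $p$. The sum in \eqref{eq:residue} is empty, so Lemma \ref{le:product}(ii) gives
\begin{equation}\label{eq:logphi}
\hat c_1(\zeta)\log\varphi=\sum_{n\ge1}\frac{u_1(pn)}n.
\end{equation}
The right-hand side takes finitely many values. Hence $\hat c_1\in\mathbb{Q}(q)$ is a rational constant.

By Dirichlet's theorem we may average \eqref{eq:logphi} over the reduced classes of $p$ modulo $M$. This replaces $u_1(pn)$ by a rational-valued function of $\gcd(n,M)$ with mean zero. Write it as $\sum_{d\mid\gcd(n,M)}r_d$, where $r_d\in\mathbb{Q}$ and $\sum_dr_d/d=0$. Its Dirichlet series is the Riemann zeta function times $\sum_dr_dd^{-\sigma}$, so
\[
\hat c_1\log\varphi=-\sum_{d\mid M}\frac{r_d}d\log d.
\]
No positive integer power of $\varphi$ is rational. Therefore $\hat c_1=0$.

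For odd $n$ we have
\[
\frac{-q^n}{1+q^n}=-\frac{q^n}{1-q^n}+\frac{2q^{2n}}{1-q^{2n}}.
\]
So $L_1(-q)$ is a series of the same kind as $L_1(q)$, with another periodic integer-valued function $u_1^*$. The root $-\zeta$ has order $2p$ and is good, so the proof of Lemma \ref{le:product}(ii) applies to $L_1(-q)$. In \eqref{eq:residue} for $-\zeta$, only $k=p$ occurs. We get
\[
-\tfrac32\,\hat c_{-1}(-\zeta)\log\varphi=\sum_{n\ge1}\frac{u_1^*(pn)}n,
\]
and the same argument gives $\hat c_{-1}=0$.
\end{proof}

\subsection{The variance}

By Lemmas \ref{le:twisted} and \ref{le:untwisted}, the perturbation $B$ is trivial. Let $B'$ be as in Lemma \ref{le:reduce}, with normal form $(c_n'E_{22})_n$. For $\zeta$ of large prime order $p$, equation \eqref{eq:residue} and Lemma \ref{le:product}(iii) give
\[
\hat c_1'(\zeta)\log\varphi=-p\,\bar u_2/2.
\]
Thus the rational function $\hat c_1'$ takes one value at $p-1$ points, and for large $p$ this forces it to be constant. Comparing two primes gives $\bar u_2=0$.

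Now take $\zeta=1$. Lemmas \ref{le:limit} and \ref{le:product}(iii) give
\[
\int_0^1\partial_\ep^2\Phi_1(x,0)\,\frac{dx}x=0.
\]
For $q=1$, $x>0$ and real $\ep$, the matrix $T(x)$ is nonnegative and primitive, and $M\Phi_1$ is the logarithm of its Perron root. Its second derivative in $\ep$ is the asymptotic variance of $g$ for the associated Markov chain. This variance is nonnegative, and it vanishes only if $g$ is cohomologous to a constant \cite[Chapter 4]{PP}, that is, only if $g$ has the same average on all closed walks.

The loop at $\varnothing$ shows that this average is $0$. As the graph of blocks is strongly connected, $g(\beta,\beta')=G(\beta)-G(\beta')$ on its edges, for some function $G$. Consequently
\[
s(\lambda)=g_0(\beta_0,\beta_1)+G(\beta_1)-G(\varnothing),
\]
which depends only on the parts not exceeding $2M$.\qed

\section{Conclusion}

The answer to the question of Andrews and Chern depends on the statistics one admits. If they may pass information along the partition, then every identity for an infinite linked partition ideal has the refinement \eqref{eq:core-gf}, and for the classical identities this marks actual parts of the product side. If they must count local patterns, then the Rogers--Ramanujan identities have no nontrivial refinement. Little separates the two cases, since the exponents of $x$ and $y$ in Theorem \ref{th:RR} can be computed with bounded memory in one pass from the largest part to the smallest.

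Three problems are not settled here. First, our refinements mark only some of the parts, and we do not know whether a statistic of bounded memory on $\mR_1$ can produce $1/(xq,yq^4;q^5)_\infty$. Second, Theorem \ref{th:rigid} does not address factors such as $((1-z)q;q^2)_\infty$, which occur in Sylvester's refinement of Euler's theorem. Third, extending Theorem \ref{th:rigid} to Gordon's identities would require a substitute for the explicit normal form in Lemma \ref{le:normal}.

\end{document}
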